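\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\MHT}{\mathsf{MHT}}
\newcommand{\RIT}{\mathsf{RIT}}
\newcommand{\RSL}{\mathsf{RSL}}
\newcommand{\DIM}{\mathsf{DIM}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\OP}{\mathsf{OP}}
\newcommand{\OEP}{\mathsf{OEP}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\HB}{\mathsf{HB}}
\newcommand{\UF}{\mathsf{UF}}
\newcommand{\ACfin}{\mathsf{AC_{fin}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dom}{dom}
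\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Hall's marriage theorem and the Prime Ideal Theorem]
{Hall's marriage theorem does not imply the Boolean Prime Ideal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Marshall Hall's marriage theorem (a family of finite sets has a
system of distinct representatives if each finite subfamily has one) in
$\ZF$. We show that it does not imply the Boolean Prime Ideal Theorem. Even
Rado's stronger theorem on independent transversals, together with dependent
choice, implies neither the ordering principle, nor the Hahn--Banach theorem,
nor the existence of a free ultrafilter on any set. The same follows for the
uniqueness of the dimension of a vector space. In contrast, we prove that
Rado's selection lemma is equivalent to the Boolean Prime Ideal Theorem in
$\ZF$.
\end{abstract}

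\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the amount of choice needed for the basic theorems of
infinite transversal theory. The best known of these is M.~Hall's extension
\cite{MHall} of P.~Hall's marriage theorem \cite{PHall}.

\begin{theorem}[$\MHT$]
Let $(K_j)_{j\in J}$ be a family of finite sets such that
$|\bigcup_{j\in J_0}K_j|\ge|J_0|$ for every finite $J_0\subseteq J$. Then
there is a one to one function $\tau$ on $J$ with $\tau(j)\in K_j$ for all $j$.
\end{theorem}

Rado \cite{Rado49} proved a stronger theorem, $\RIT$, in which the
representatives must be independent in a matroid. He derived it from a
compactness principle now called Rado's selection lemma, $\RSL$. A standard
consequence of $\MHT$ is $\DIM$: any two bases of a vector space, or of a
matroid, have the same cardinality. (Precise statements are in Sections
\ref{S:Def} and \ref{S:Forms}.)

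All four statements follow from the Boolean Prime Ideal Theorem, $\BPI$. For
$\DIM$ this goes back to Halpern \cite{Halpern}. To our knowledge the converse
implications have remained undecided in $\ZF$; the one for $\DIM$ is raised,
for instance, in \cite{Forster}. Cowen \cite{Cowen} suggested that a
compactness statement should be weaker than $\BPI$ when its finite version is
decidable in polynomial time, as the marriage problem is. K\'atay, T\'oth and
Vidny\'anszky \cite{KTV} determined which constraint satisfaction problems
over a fixed finite template have a compactness statement equivalent to
$\BPI$, and further separations appear in \cite{LSSTZ}. These results do not
cover $\MHT$, where the sizes of the sets $K_j$ are unbounded. As for $\RSL$,
Howard \cite{Howard} showed that it does not imply $\BPI$ in set theory with
atoms, Morillon \cite{Morillon} showed that it implies the Hahn--Banach
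theorem, and Howard and Tachtsis \cite{HT14} showed that a stronger variant of
it is equivalent to $\BPI$.

We decide all four converses. Below, $\DC$ is dependent choice, $\OP$ and
$\OEP$ are the ordering and order extension principles, $\KW$ is the
Kinna--Wagner principle and $\HB$ is the Hahn--Banach theorem.

\begin{theorem}\label{T:main}
If $\ZF$ is consistent, then so is
\[
\ZF+\DC+\RIT+\neg\OEP+\neg\HB+\text{``every ultrafilter is principal''},
\]
and it stays consistent when either $\KW$ or $\neg\OP$ is added. In
particular, none of $\RIT$, $\MHT$ and $\DIM$ implies $\BPI$.
\end{theorem}

\begin{theorem}\label{T:RSL}
In $\ZF$, $\RSL$ is equivalent to $\BPI$.
\end{theorem}

The plan for Theorem \ref{T:main} comes from the way Howard and Tachtsis
\cite{HT24} verify the Erd\H{o}s--Dushnik--Miller theorem in the permutation
models $\N12(\aleph_1)$ and $\N9$. They treat well-orderable graphs by the
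classical theorem. When that is not enough, they use the small index theorem
of Dixon, Neumann and Thomas to attach to a vertex a finite set on which it
really depends, and by moving one point of that set they obtain a large
homogeneous set of vertices.

We attach such a finite set to every index and every possible representative.
(Our supports are finite from the start, and Lemma \ref{L:elim} takes the
place of the small index theorem.) We then move \emph{all} of its points,
independently of each other. If $k$ points each take $n$ positions, an object
depending on all of them has $n^k$ copies, while an object missing one of them
has at most $n^{k-1}$. This count splits a transversal problem into
well-ordered problems which can be solved separately.

\section{Definitions}\label{S:Def}

\begin{definition}
A (finitary) \emph{matroid} is a pair $(Y,\rho)$, where $\rho$ maps the finite
subsets of $Y$ to $\omega$, is monotone, and satisfies $\rho(B)\le|B|$ and
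\[
\rho(B\cup C)+\rho(B\cap C)\le\rho(B)+\rho(C).
\]
\begin{enumerate}
\item A subset of $Y$ is \emph{independent} if $\rho(B)=|B|$ for each of its
finite subsets $B$. A \emph{basis} is a maximal independent set.
\item For finite $B,Z\subseteq Y$ we put $\rho(B\mid Z)=\rho(B\cup Z)-\rho(Z)$.
\end{enumerate}
\end{definition}

It follows from the axioms that $\rho(\,\cdot\mid Z)$ is again the rank
function of a matroid, and that $\rho(B\mid Z')\le\rho(B\mid Z)$ whenever
$Z\subseteq Z'$.

\begin{definition}
Let $(K_j)_{j\in J}$ be a family of finite subsets of a matroid $(Y,\rho)$,
and write $K(J_0)=\bigcup_{j\in J_0}K_j$.
\begin{enumerate}
\item The family satisfies \emph{Rado's condition} if $\rho(K(J_0))\ge|J_0|$
for all finite $J_0\subseteq J$.
\item An \emph{independent transversal} is a one to one function $\tau$ on $J$
with independent range such that $\tau(j)\in K_j$ for all $j$.
\end{enumerate}
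\end{definition}

\section{Weak Forms of $\mathsf{AC}$}\label{S:Forms}

Form numbers refer to Howard and Rubin \cite{HR}.

\begin{enumerate}
\item (Form 14) $\BPI$: Every non-trivial Boolean algebra has a prime ideal.
\item $\RIT$: Every family of finite subsets of a matroid which satisfies
Rado's condition has an independent transversal.
\item (Form 107) $\MHT$: The case $\rho(B)=|B|$ of $\RIT$.
\item $\DIM$: Any two bases of a matroid have the same cardinality.
\item (Form 99) $\RSL$: Let $(K_\lambda)_{\lambda\in\Lambda}$ be a family of
finite sets, and let $(\gamma_T)$ be a family, indexed by the finite
$T\subseteq\Lambda$, with $\gamma_T\in\prod_{\lambda\in T}K_\lambda$. Then
there is a function $\gamma$ on $\Lambda$ such that for every finite
$S\subseteq\Lambda$ there is a finite $T\supseteq S$ with
$\gamma\restriction S=\gamma_T\restriction S$.
\item (Form 62) $\ACfin$: Every family of non-empty finite sets has a choice
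function.
\item (Form 30) $\OP$: Every set can be linearly ordered.
\item (Form 49) $\OEP$: Every partial order extends to a linear order.
\item (Form 15) $\KW$: Every set injects into the power set of an ordinal.
\item (Form 52) $\HB$: The Hahn--Banach theorem.
\item $\UF$: Some set carries a free (that is, non-principal) ultrafilter.
\item (Form 43) $\DC$: If $\lhd$ is a relation on a set $X\neq\emptyset$ and
$\forall x\,\exists y\,(x\lhd y)$, then there is a sequence
$x_0\lhd x_1\lhd\cdots$.
\end{enumerate}

\section{Reducing $\RIT$ to the Well-Ordered Case}\label{S:Reducing}

This section is carried out in $\ZF$. We use Rado's finite theorem
\cite{Rado42}: $\RIT$ holds when $J$ is finite. The following extension is
standard.

\begin{lemma}\label{L:WO}
If $(K_j)_{j\in J}$ satisfies Rado's condition in $(Y,\rho)$ and well
orderings of $J$ and $Y$ are given, then an independent transversal is
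uniformly definable from these data.
\end{lemma}

\begin{proof}
Call a partial choice function $\tau$ \emph{extendable} if, for each finite
$J_0\subseteq J$, some independent transversal of $(K_j)_{j\in J_0}$ agrees
with $\tau$ on $J_0\cap\dom(\tau)$. The empty function is extendable by the
finite theorem, and so is the union of a chain of extendable functions.

Let $\tau$ be extendable and $j\notin\dom(\tau)$. Then $\tau\cup\{(j,y)\}$ is
extendable for some $y\in K_j$. Otherwise take a witness $J_y$ to the failure
for each $y\in K_j$; the finite set $\{j\}\cup\bigcup_yJ_y$ then shows that
$\tau$ is not extendable. Now recurse along $J$, always taking the least such
$y$.
\end{proof}

The next principle records what our models will supply.

\begin{definition}\label{D:LP}
The \emph{layering principle} $\LP$ is the following statement. For every set
$X$ and every sequence $(\Phi_m)_{m\in\omega}$ of finitary relations on $X$
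there are a partial order $(\Sigma,\sqsubseteq)$, a map $s:X\to\Sigma$, and a
function assigning to each $F\in\Sigma$ a well ordering of $s^{-1}(F)$, with
this property. Suppose that $d\ge1$, $c\ge0$,
\[
(x_1,\dots,x_d,z_1,\dots,z_c)\in\Phi_m,\qquad s(x_1)=\dots=s(x_d)=F,
\]
and $F\not\sqsubseteq s(z_v)$ for all $v$. Then for every $n\ge1$ there is a
non-empty finite $T\subseteq\Phi_m$ such that
\begin{enumerate}
\item[(L1)] for any two different tuples in $T$, the sets formed by their
first $d$ entries are disjoint;
\item[(L2)] each of the last $c$ coordinates takes at most $|T|/n$ values on
$T$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:LPtoRIT}
$\LP$ implies $\RIT$.
\end{theorem}

\begin{proof}
Let $(K_j)_{j\in J}$ satisfy Rado's condition in $(Y,\rho)$. We may assume
$J\cap Y=\emptyset$. Apply $\LP$ to $X=J\cup Y$ and the following countably
many relations:
\begin{itemize}
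\item $\Theta_m$, the set of $(y,j)\in Y\times J$ with $y\in K_j$ and
$|K_j|=m$;
\item $\Psi_{d,c}$, the set of
$(j_1,\dots,j_d,z_1,\dots,z_c)\in J^d\times Y^c$ such that the $j_u$ are
distinct and $\rho\bigl(K(\{j_1,\dots,j_d\})\mid\{z_1,\dots,z_c\}\bigr)<d$.
\end{itemize}
For $F\in\Sigma$ put
\[
J_F=J\cap s^{-1}(F),\qquad Y_F=Y\cap s^{-1}(F),\qquad
Z_F=\{y\in Y:F\not\sqsubseteq s(y)\}.
\]

\begin{claim}\label{C:down}
If $j\in J_F$, then $K_j\subseteq Y_F\cup Z_F$.
\end{claim}

\begin{proof}
By antisymmetry it suffices to show $s(y)\sqsubseteq s(j)$ for $y\in K_j$. If
this fails, let $m=|K_j|$ and take $T\subseteq\Theta_m$ for the pair $(y,j)$,
with $d=c=1$ and $n=m+1$. The $|T|$ different first entries lie in a union of
at most $|T|/(m+1)$ sets of size $m$, which is impossible.
\end{proof}

\begin{claim}\label{C:count}
If $J_0\subseteq J_F$ and $Z\subseteq Z_F$ are finite, then
$\rho(K(J_0)\mid Z)\ge|J_0|$.
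\end{claim}

\begin{proof}
Otherwise a list of $J_0$ followed by a list of $Z$ belongs to $\Psi_{d,c}$,
where $d=|J_0|\geq 1$ and $c=|Z|$. Take $T\subseteq\Psi_{d,c}$ for this tuple
and $n=c+1$. Let $J^*$ and $Z^*$ be the sets of elements of $J$ and of $Y$
that occur in tuples of $T$. By (L1), $|J^*|=d|T|$, and by (L2), $|Z^*|<|T|$.
The function $\rho(\,\cdot\mid Z^*)$ is subadditive, and each tuple of $T$
contributes at most $d-1$ to its value at $K(J^*)$. Hence
\[
\rho(K(J^*))\le\rho(Z^*)+\rho(K(J^*)\mid Z^*)<|T|+(d-1)|T|=|J^*|,
\]
contrary to Rado's condition.
\end{proof}

Let $\rho_F(B)$ be the minimum of $\rho(B\mid Z)$ over the finite
$Z\subseteq Z_F$. The minimum is attained by all sufficiently large $Z$. Thus
$\rho_F$ is the rank function of a matroid, and
$\rho_F(B)=\rho_F(B\setminus Z_F)$. By Claims \ref{C:down} and \ref{C:count},
the family $(K_j\cap Y_F)_{j\in J_F}$ satisfies Rado's condition in
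$(Y_F,\rho_F)$. Lemma \ref{L:WO} provides independent transversals $\tau_F$ of
these families, simultaneously for all $F$.

Put $\tau=\bigcup_F\tau_F$. This is a one to one choice function, since the
sets $Y_F$ are pairwise disjoint. Let $B$ be a finite subset of its range.
List $s[B]$ as $F_1,\dots,F_k$ so that $F_l\not\sqsubseteq F_{l'}$ when
$l'<l$, and let $B_l=B\cap Y_{F_l}$. Then
$B_1\cup\dots\cup B_{l-1}\subseteq Z_{F_l}$, so
\[
\rho(B)=\sum_{l}\rho(B_l\mid B_1\cup\dots\cup B_{l-1})
\ge\sum_l\rho_{F_l}(B_l)=|B|.
\]
Therefore the range of $\tau$ is independent.
\end{proof}

\section{Transversal Theorems and $\BPI$: Positive Results}

The implications in the first proposition are known (see
\cite{MHall,Halpern,Rado49}). We recall the arguments.

\begin{proposition}\label{P:easy}
\begin{enumerate}
\item $\BPI$ implies $\RSL$ and $\RIT$.
\item $\RIT$ implies $\MHT$, and $\MHT$ implies $\ACfin$ and $\DIM$.
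\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $\RSL$, take the pointwise limit of the $\gamma_T$ along an
ultrafilter containing all the sets $\{T:T\supseteq S\}$. For $\RIT$, combine
the finite theorem with the compactness theorem of propositional logic.

(2) $\MHT$ is a special case of $\RIT$, and applied to pairwise disjoint sets
it gives $\ACfin$. Let $B$ and $B'$ be bases of a matroid. For $x\in B$ let
$K_x$ be the least finite subset of $B'$ with $\rho(\{x\}\mid K_x)=0$. For
finite $J_0\subseteq B$ we have
$|J_0|\le\rho(J_0\cup K(J_0))=|K(J_0)|$. So $\MHT$ gives $|B|\le|B'|$, and
symmetrically $|B'|\le|B|$.
\end{proof}

It is known that $\RSL+\ACfin$ implies $\BPI$ (see \cite{Howard}). The new
step in Theorem \ref{T:RSL} is the next lemma. Its recursion on rank is
modeled on H.~Rubin's proof that the axiom of choice holds if power sets of
ordinals are well orderable (see \cite[Theorem 9.1]{Jech}).

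\begin{lemma}\label{L:RSLOP}
In $\ZF$, $\RSL$ implies $\OP$.
\end{lemma}

\begin{proof}
Fix an ordinal $\theta$. We linearly order $V_\theta$. Let $\Lambda$ be the
set of all tuples $(\alpha,<,U,W,x)$ such that $\alpha<\theta$, $<$ is a
linear order of $V_\alpha$, $U,W\subseteq V_\alpha$, and
$x\in U\mathbin{\triangle}W$. For finite $T\subseteq\Lambda$, let $X_T$ be the
set of last entries of members of $T$, and define $\gamma_T:T\to2$ by
\[
\gamma_T(\alpha,<,U,W,x)=1\iff
\text{the $<$-least element of }(U\mathbin{\triangle}W)\cap X_T
\text{ is in }W.
\]
Let $\gamma$ be given by $\RSL$. No $\gamma_T$ depends on the last entry of
its argument, so neither does $\gamma$. Given $\alpha$ and $<$, put $U<^+W$ if
$\gamma(\alpha,<,U,W,x)=1$ for some $x\in U\mathbin{\triangle}W$.

The relation $<^+$ linearly orders $V_{\alpha+1}$. Indeed, given finitely many
subsets of $V_\alpha$, choose a finite $S$ containing a tuple
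$(\alpha,<,U,W,x)$ for each ordered pair $U\neq W$ of them, and choose
$T\supseteq S$ with $\gamma\restriction S=\gamma_T\restriction S$. The given
sets have distinct traces on $X_T$, and $<^+$ compares these traces
lexicographically.

The assignment $(\alpha,<)\mapsto{<^+}$ is a single function. So we can define
linear orders $<_\alpha$ of $V_\alpha$, $\alpha\le\theta$, by recursion. Let
$<_0$ be empty and let $<_{\alpha+1}$ be $(<_\alpha)^+$. At a limit stage,
compare two sets first by rank, and by $<_{\beta+1}$ if both have rank
$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:RSL}]
One direction is in Proposition \ref{P:easy}. Assume $\RSL$, and let
$\mathbb B$ be a non-trivial Boolean algebra. By Lemma \ref{L:RSLOP}, fix a
linear order of the set $\mathbb B$. For finite $T\subseteq\mathbb B$, let
$a_T$ be the first atom of the subalgebra generated by $T$. Define
$\gamma_T:T\to2$ by letting $\gamma_T(b)=1$ if and only if $a_T\wedge b=a_T$.
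The function $\gamma:\mathbb B\to2$ given by $\RSL$ is a homomorphism on every
finite subalgebra. So its kernel is a prime ideal.
\end{proof}

\section{Symmetric Models and $\RIT$}

\subsection{Terminology and Properties of Symmetric Models}

The ground model $V$ satisfies $\mathsf{ZFC}+V{=}L$, so it has no measurable
cardinal. Let a group $\G$ act on a set $I$ and, by automorphisms, on a
forcing notion $\mathbb P$. Write $\fix(E)$ for the pointwise stabilizer of
$E\subseteq I$. A finite $E\subseteq I$ \emph{supports} a name if $\fix(E)$
fixes that name. For a generic filter $G$, the values of the names which
hereditarily have finite supports form a model $\N$ of $\ZF$ with
$V\subseteq\N\subseteq V[G]$ (see \cite[Chapter 5]{Jech}).

From now on all names are of this kind, and $\Vdash$ refers to truth in $\N$.
We say that $E$ \emph{supports} $x\in\N$ if it supports some name for $x$. Two
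standard facts will be used without comment.
\begin{enumerate}
\item If $p\Vdash\varphi(\dot x_1,\dots,\dot x_k)$ and $g\in\G$, then
$gp\Vdash\varphi(g\dot x_1,\dots,g\dot x_k)$.
\item A set definable in $\N$ from elements of $V$ and sets supported by $E$
is supported by $E$.
\end{enumerate}

\subsection{The Model $\N(\Omega)$}

We first describe the sources of the construction. The homogeneous partial
order was used by Mathias \cite{Mathias} to refute $\OEP$. Securing $\DC$ by
$\omega_1$ levels, with later levels enumerating earlier ones, is Pincus's
method \cite{Pincus}. Restriction and minimal support lemmas for models of
that kind are proved by Holy and Schilhan \cite{HS}; for least supports in
permutation models see also \cite{YZ}. To these ingredients we add a sequence
of relations which, on each finite set, is eventually a sequence of linear
extensions. It orders every finite support canonically, and it also prevents
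the existence of ultrafilters.

Let $(M,\prec)$ be the countable universal homogeneous strict partial order.
Put $I=\omega_1\times M$, $I_\alpha=\{\alpha\}\times M$ and
$I_{<\alpha}=\alpha\times M$. A point $i\in I_\alpha$ has \emph{level}
$\lev(i)=\alpha$. Each level carries a copy of $\prec$, and points of
different levels are unrelated. Let $\G$ be the group of level preserving
automorphisms of $(I,\prec)$.

A relation $R$ is \emph{good on} a finite $D\subseteq I$ if, for every
$\alpha$, its restriction to $D\cap I_\alpha$ is a strict linear order
extending $\prec$. We use the following facts, in which all maps preserve
levels.
\begin{enumerate}
\item[(P1)] Every isomorphism between finite subsets of $I$ extends to an
element of $\G$.
\item[(P2)] Every finite extension of a finite $E\subseteq I$, as a partial
order with no relations between different levels, embeds in $I$ over $E$. The
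new points can be sent outside any given finite set.
\item[(P3)] If $D\subseteq D'$ are finite and $R$ is good on $D$, then some
relation good on $D'$ agrees with $R$ on $D$.
\end{enumerate}
The first two are the usual properties of $M$. For (P3), note that within a
level the union of $R\cap D^2$ and $\prec$ has no cycle, because the endpoints
of a $\prec$-path between points of $D$ are related by $R$.

Fix in $V$ an unbounded set $\Omega\subseteq\omega_1\setminus\{0\}$. A point
whose level is in $\Omega$ is called an \emph{enumerator}. The \emph{height}
$\hgt(E)$ of a finite $E\subseteq I$ is the largest level of an enumerator in
$E$, or $0$ if there is none.

\begin{definition}
A condition $p\in\mathbb P$ consists of
\begin{enumerate}
\item a finite set $D_p\subseteq I$ and a \emph{length} $n_p\in\omega$;
\item for each $m<n_p$, an arbitrary set $R^p_m$ of ordered pairs $(a,b)$,
where $a,b$ are distinct points of $D_p$ of the same level;
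\item a finite partial function $e_p$ from $D_p\times\omega$ to $D_p$ such
that, if $e_p(i,\nu)=j$, then $i$ is an enumerator and $\lev(j)<\lev(i)$.
\end{enumerate}
We put $q\le p$ if $D_q\supseteq D_p$, $n_q\ge n_p$, $e_q\supseteq e_p$, and
\[
R^q_m\cap D_p^2=R^p_m\ \text{ for }m<n_p,\qquad
R^q_m\text{ is good on }D_p\ \text{ for }n_p\le m<n_q.
\]
The group $\G$ acts on $\mathbb P$ by renaming points, including the values of
$e_p$. The resulting symmetric model is $\N=\N(\Omega)$.
\end{definition}

A set $E\subseteq D_p$ is \emph{$p$-closed} if $e_p[E\times\omega]\subseteq E$.
In that case $p\restriction E$ is the condition with domain $E$, length $n_p$,
relations $R^p_m\cap E^2$ and function $e_p\restriction(E\times\omega)$.
Clearly $p\le p\restriction E$. Observe that
\begin{equation}\label{E:closed}
\text{if }\hgt(E)\le\alpha\text{ and }D_p\cap I_{<\alpha}\subseteq E\subseteq D_p,
\text{ then $E$ is $p$-closed.}
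\end{equation}
Two conditions $p,q$ \emph{agree} if they have the same length, their
relations coincide on $D_p\cap D_q$, and $e_p\cup e_q$ is a function.

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item Finitely many pairwise agreeing conditions have a common extension.
\item If $E$ is $p$-closed, $q\le p\restriction E$ and $D_p\cap D_q=E$, then
$p$ and $q$ are compatible.
\item If $p\Vdash\varphi$, and the $p$-closed set $E$ supports all names in
$\varphi$, then $p\restriction E\Vdash\varphi$.
\item $\mathbb P$ has the countable chain condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the componentwise union.

(2) Define $r$ with domain $D_p\cup D_q$, length $n_q$ and $e_r=e_p\cup e_q$.
For $m<n_p$ let $R^r_m=R^p_m\cup R^q_m$. For $n_p\le m<n_q$, the relation
$R^q_m$ is good on $E$. By (P3), choose a relation $L$ on $D_p$, with pairs
only within levels, which is good on $D_p$ and agrees with $R^q_m$ on $E$. Let
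$R^r_m=R^q_m\cup L$. Then $r\le p,q$.

(3) Let $q\le p\restriction E$. By (P1) and (P2), some $g\in\fix(E)$ moves
$D_p\setminus E$ off $D_q$. Then $gp\restriction E=p\restriction E$, so $q$ is
compatible with $gp$ by (2). Also $gp\Vdash\varphi$.

(4) Among uncountably many conditions, uncountably many have the same length
and have domains forming a $\Delta$-system, say with root $D$. There are
finitely many possibilities for their relations on $D$. There are countably
many for $e_p\restriction(D\times\omega)$, since its values lie below the top
level of $D$. So two of the conditions agree.
\end{proof}

Let $R_m$ and $e$ be the unions of the $R_m^p$ and the $e_p$ for $p\in G$.
Points can be added to any condition, and by (P3) its length can be increased.
So density arguments give:
\begin{itemize}
\item for every finite $D\subseteq I$, $R_m$ is good on $D$ for all but
finitely many $m$;
\item for every enumerator $i$, $e(i,\cdot)$ maps $\omega$ onto
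$I_{<\lev(i)}$.
\end{itemize}
For distinct $a,b$ of the same level, let $S_{ab}=\{m:(a,b)\in R_m\}$. Put
\[
t_a=\{S_{ab}:b\in I_{\lev(a)}\setminus\{a\}\},\qquad A=\{t_a:a\in I\}.
\]
The canonical names satisfy $g\dot S_{ab}=\dot S_{ga,gb}$ and
$g\dot t_a=\dot t_{ga}$.

\begin{lemma}
The sets $t_a$, $a\in I$, are distinct.
\end{lemma}

\begin{proof}
Let $b\neq a$ have the level of $a$ and be incomparable with $a$. We show that
$S_{ab}\ne S_{cd}$ whenever $(c,d)\neq(a,b)$, so that $S_{ab}\in t_a\setminus
t_c$ for $c\ne a$. By (P3) and density, it is enough to find a relation good
on $\{a,b,c,d\}$ which contains exactly one of $(a,b)$ and $(c,d)$. This is
immediate unless $c,d$ are incomparable and have the level of $a$. In that
case, if every linear extension containing $(a,b)$ contains $(c,d)$, then
$c\preceq a$ and $b\preceq d$. If the converse also holds, then $a\preceq c$
and $d\preceq b$, so $(c,d)=(a,b)$.
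\end{proof}

We may therefore transfer to $A$, along $a\mapsto t_a$, the level function,
the order $\prec$, the sequence $(R_m)_{m\in\omega}$ and the function $e$. The
canonical names of $A$ and of these four objects are fixed by $\G$, so they
all belong to $\N$ and have empty support. We do not claim that $a\mapsto t_a$
belongs to $\N$. For a finite sequence $\bar\imath=(i_1,\dots,i_k)$ we write
$t_{\bar\imath}=(t_{i_1},\dots,t_{i_k})$.

\begin{lemma}\label{L:code}
\begin{enumerate}
\item For each $X\in\N$ there is in $\N$ a sequence $f=(f_\xi)_{\xi<\theta}$
of partial functions on $A^{<\omega}$ such that $f$ has empty support and, for
all $x\in X$ and $\bar\imath\in I^{<\omega}$,
\[
\text{the range of $\bar\imath$ supports }x\iff
x=f_\xi(t_{\bar\imath})\text{ for some }\xi.
\]
\item If $E$ supports $x$, then so does $E\setminus I_{<\hgt(E)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
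(1) By Replacement in $V[G]$ there is an ordinal $\delta$ such that, whenever
$E$ supports an element of $X$, a name in $V_\delta$ witnesses this. In $V$,
list as $(\dot x_\xi,\bar\imath_\xi)_{\xi<\theta}$ all pairs in which
$\dot x_\xi\in V_\delta$ is a name supported by the range of $\bar\imath_\xi$.
Let
\[
f_\xi=\{(t_{g\bar\imath_\xi},(g\dot x_\xi)^G):g\in\G\}.
\]
If $t_{g\bar\imath_\xi}=t_{g'\bar\imath_\xi}$, then $g$ and $g'$ agree on
$\bar\imath_\xi$, so $g\dot x_\xi=g'\dot x_\xi$. Thus $f_\xi$ is a function.
The canonical name for $f$ is fixed by $\G$. The forward implication holds by
the choice of $\delta$. The converse holds because $f_\xi(t_{\bar\imath})$ is
definable from $f$, $\xi$ and $t_{\bar\imath}$.

(2) We may assume that $E$ contains an enumerator. Let $i\in E$ be one of
level $\hgt(E)$. Each $t_j$ with $\lev(j)<\lev(i)$ is definable from $t_i$, an
integer, and the transferred function $e$. Now apply (1) with $X=\{x\}$.
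\end{proof}

The next lemma will give each set a least support. The lemma after it moves
the points of that support.

\begin{lemma}\label{L:elim}
Let $E$ and $E'$ be supports of $x$, both of height at most $\alpha$. If
$a\in E\setminus E'$ and $\lev(a)\ge\alpha$, then $x$ has a support contained
in $(E\setminus\{a\})\cup I_{<\alpha}$.
\end{lemma}

\begin{proof}
Take names $\dot x,\dot y$ for $x$ supported by $E,E'$ respectively, and
$p\in G$ with $E\cup E'\subseteq D_p$ and $p\Vdash\dot x=\dot y$. Enlarge $E$
by adding $D_p\cap I_{<\alpha}$ to it. By \eqref{E:closed} and Lemma
\ref{L:basic}(3), we may assume $D_p=E\cup E'$. Put $C=E\setminus\{a\}$. All
values of $e_p$ lie in $C$, so $C$ and $E$ are $p$-closed. Let
$p_0=p\restriction E$.

\begin{claim}\label{C:twin}
If $g\in\fix(C)$ and $q\le p_0,gp_0$, then $q\Vdash\dot x=g\dot x$.
\end{claim}

\begin{proof}
As $q$ is arbitrary, it suffices to find an extension of $q$ forcing the
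equality. Let $a'=ga$. If $a'=a$ then $g\dot x=\dot x$, so assume $a'\ne a$.

\smallskip
\noindent\textbf{Case 1.} $a$ and $a'$ are incomparable.

Extend the partial order $D_p$ by a new point $a^*$ of level $\lev(a)$, which
is incomparable with $a$ and is related to the other points as $a$ is. Then
$E\cup\{a^*\}$ is isomorphic to $E\cup\{a'\}$ over $E$. By (P2), there is an
embedding $\iota$ of $D_p\cup\{a^*\}$ into $I$ which fixes $E$ pointwise,
sends $a^*$ to $a'$, and sends $D_p\setminus E$ outside $D_q$. Let $H$ be its
range, so that $H\cap D_q=E\cup\{a'\}$.

By (P1), choose $g_1,g_2\in\G$ which agree with $\iota$ on
$D_p\setminus\{a\}$ and satisfy $g_1a=a$, $g_2a=a'$. Then
\[
g_1\dot x=\dot x,\qquad g_2\dot x=g\dot x,\qquad g_1\dot y=g_2\dot y.
\]
So any common extension of $g_1p$ and $g_2p$ forces $\dot x=g\dot x$. We
construct $r\le q,g_1p,g_2p$ with domain $D_q\cup H$ and length $n_q$.

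The domains of $g_1p$ and $g_2p$ are $H\setminus\{a'\}$ and $H\setminus\{a\}$.
These two conditions agree, and their restrictions to the points of $D_q$ are
$p_0$ and $gp_0$. Hence we can take $e_r$, and $R^r_m$ for $m<n_p$, to be the
unions of the corresponding components of $q$, $g_1p$ and $g_2p$.

Let $n_p\le m<n_q$. Then $R^q_m$ is good on $C\cup\{a\}$ and on $C\cup\{a'\}$.
Two linear orders which agree on their common part extend to a linear order of
the union, and $\prec$ imposes nothing on the pair $a,a'$. By (P3) there is
thus a relation $L$ on $H$, with pairs only within levels, which is good on
$H$ and agrees with $R^q_m$ on each of $C\cup\{a\}$ and $C\cup\{a'\}$. Put
$R^r_m=R^q_m\cup(L\setminus D_q^2)$. This relation agrees with $R^q_m$ on
$D_q$, and with $L$ on each of $H\setminus\{a'\}$ and $H\setminus\{a\}$. So
$r$ is as required.

\smallskip
\noindent\textbf{Case 2.} $a$ and $a'$ are comparable.

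Choose $a''\notin D_q$ of level $\lev(a)$, related to $C$ as $a$ is, and
incomparable with both $a$ and $a'$. This describes a partial order, because
$a$ and $a'$ are related to $C$ in the same way; so (P2) applies. Take
$g'\in\fix(C)$ with $g'a=a''$. By Lemma \ref{L:basic}(2), applied over $C$,
there is $r\le q,g'p_0$. Case 1 for $g'$ gives $r\Vdash\dot x=g'\dot x$. Case
1 for $g^{-1}g'$ gives $g^{-1}r\Vdash\dot x=g^{-1}g'\dot x$, that is,
$r\Vdash g\dot x=g'\dot x$. So $r\Vdash\dot x=g\dot x$.
\end{proof}

The name $\{(gp_0,g\dot x):g\in\fix(C)\}$ is supported by $C$. Since
$p_0\in G$, Claim \ref{C:twin} shows that its value is $\{x\}$. Hence $C$
supports $x$.
\end{proof}

\begin{lemma}\label{L:box}
Let $i_1,\dots,i_k$ be distinct points of level at least $\alpha$, none of
them in the finite set $E$, and assume
$\hgt(E\cup\{i_1,\dots,i_k\})\le\alpha$. Suppose that $E$ supports
$W\subseteq A^k$ and $(t_{i_1},\dots,t_{i_k})\in W$. Then for every $n\ge1$
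there are pairwise disjoint $n$-element sets $B_1,\dots,B_k\subseteq I$ such
that $t_{\bar b}\in W$ for all $\bar b\in B_1\times\dots\times B_k$.
\end{lemma}

\begin{proof}
Take a name $\dot W$ supported by $E$, and $p\in G$ forcing
$\dot t_{\bar\imath}\in\dot W$ whose domain contains $E$ and the $i_l$. We
show that the conditions forcing the conclusion for some $B_1,\dots,B_k$ are
dense below $p$.

Let $q\le p$, and put $D=E\cup\{i_1,\dots,i_k\}\cup(D_q\cap I_{<\alpha})$. By
\eqref{E:closed} and Lemma \ref{L:basic}(3), the condition
$q_0=q\restriction D$ forces $\dot t_{\bar\imath}\in\dot W$. Replace each
$i_l$ in $D$ by an $n$-element antichain $B_l\ni i_l$ in the level of $i_l$.
More precisely, let $D^*=D\cup\bigcup_lB_l$, let $\pi:D^*\to D$ collapse each
$B_l$ to $i_l$ and fix the other points, and declare $u\prec v$ if and only if
$\pi u\prec\pi v$. By (P2) we can realize $D^*$ in $I$ with $D^*\cap D_q=D$.

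For $\bar b\in\prod_lB_l$, choose $g_{\bar b}\in\G$ which sends each $i_l$ to
$b_l$ and fixes the rest of $D$. Let $q_{\bar b}=g_{\bar b}q_0$. It forces
$\dot t_{\bar b}\in\dot W$. For $u,v$ in its domain,
\[
(u,v)\in R_m^{q_{\bar b}}\iff(\pi u,\pi v)\in R^q_m,\qquad
e_{q_{\bar b}}(u,\nu)=e_q(\pi u,\nu).
\]
The last equation holds because the values of $e_{q_0}$ lie in
$D\cap I_{<\alpha}$, which $g_{\bar b}$ fixes pointwise. So $q$ and the
conditions $q_{\bar b}$ pairwise agree, and Lemma \ref{L:basic}(1) gives a
common extension.
\end{proof}

\begin{theorem}\label{T:LP}
$\LP$ is true in $\N(\Omega)$. Hence so are $\RIT$, $\MHT$ and $\DIM$.
\end{theorem}

\begin{proof}
Let $X$ and $(\Phi_m)_{m\in\omega}$ be in $\N$. By Lemma \ref{L:code}(2),
there is an enumerator $o$ such that $\{o\}$ supports both. Fix $f$ as in
Lemma \ref{L:code}(1) for $X$.

\smallskip
\noindent\textbf{The partial order.} For finite $F\subseteq I\setminus\{o\}$
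put $h(F)=\hgt(F\cup\{o\})$. Call $F$ \emph{reduced} if
$F\cap I_{<h(F)}=\emptyset$. Partially order the set $\Sigma$ of reduced sets
by
\[
F\sqsubseteq F'\iff h(F)<h(F'),\ \text{ or }\ h(F)=h(F')\text{ and }F\subseteq F'.
\]
Since $h$ is monotone under inclusion,
\begin{equation}\label{E:notbelow}
F\not\sqsubseteq F'\quad\Longrightarrow\quad
h(F')\le h(F)\ \text{ and }\ F\not\subseteq F'.
\end{equation}

\smallskip
\noindent\textbf{The map $s$.} Say that $F\in\Sigma$ \emph{carries} $x\in X$
if $F\cup\{o\}$ supports $x$. If $E$ supports $x$ and
$\beta=\hgt(E\cup\{o\})$, then $E\setminus(\{o\}\cup I_{<\beta})$ is reduced,
has $h$-value $\beta$, and carries $x$ by Lemma \ref{L:code}(2). We call it
the \emph{reduction} of $E$.

Among the sets carrying $x$, choose $F$ with $\alpha=h(F)$ least and, subject
to that, minimal under inclusion. We claim that $F$ is $\sqsubseteq$-least. If
not, some $F'$ with $h(F')=\alpha$ carries $x$, and there is
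$a\in F\setminus F'$. By Lemma \ref{L:elim}, $x$ has a support
\[
E\subseteq(F\setminus\{a\})\cup\{o\}\cup I_{<\alpha}.
\]
Then $\hgt(E\cup\{o\})\le\alpha$, and equality holds by the choice of
$\alpha$. So the reduction of $E$ is contained in $F\setminus\{a\}$, contrary
to the choice of $F$. Define $s(x)=F$.

Inside $\N$ we represent a reduced set $F$ by $\{t_i:i\in F\}$. By Lemma
\ref{L:code}(1), $\Sigma$, $\sqsubseteq$ and $s$ are then definable in $\N$
from $X$, $f$, $t_o$, $\Omega$ and the level function. So they belong to $\N$
and are supported by $\{o\}$.

\smallskip
\noindent\textbf{The well orderings.} Given $F\in\Sigma$, let $m$ be least
such that $R_m$ is good on $F$. List $F$ by increasing level, and within each
level according to $R_m$. Call this list $\bar\imath_F$. For $x\in s^{-1}(F)$,
let $\xi(x)$ be the least $\xi$ with $x=f_\xi(t_o,t_{\bar\imath_F})$. The map
$x\mapsto\xi(x)$ is in $\N$ and is one to one on each fiber of $s$. So it well
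orders all the fibers simultaneously.

\smallskip
\noindent\textbf{Conditions (L1) and (L2).} Let
$(x_1,\dots,x_d,z_1,\dots,z_c)\in\Phi_m$, $F$ and $n$ be as in Definition
\ref{D:LP}. If $c=0$, let $T$ consist of this one tuple. Otherwise $F$ is
non-empty by \eqref{E:notbelow}, say $F=\{i_1,\dots,i_k\}$ with $k=|F|$. Put
\[
\alpha=h(F),\qquad E=\Bigl(\{o\}\cup\bigcup_vs(z_v)\Bigr)\setminus F.
\]
Each $i_l$ has level at least $\alpha$, and $\hgt(E\cup F)\le\alpha$ by
\eqref{E:notbelow}. Write
\[
x_u=f_{\xi_u}(t_o,t_{i_1},\dots,t_{i_k}),\qquad z_v=f_{\eta_v}(t_o,w_v),
\]
where $w_v$ lists the $t_i$ with $i\in s(z_v)$. For $\bar y\in A^k$, let
$x_u(\bar y)$ and $z_v(\bar y)$ be obtained from these expressions by
substituting $y_l$ for $t_{i_l}$, for each $l$. These partial functions of
$\bar y$ are definable from $f$, ordinals, and the $t_i$ with $i\in E$. By
\eqref{E:notbelow}, each $z_v(\bar y)$ is independent of at least one of the
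$k$ variables.

Let $W$ be the set of $\bar y\in A^k$ for which the tuple
\[
\sigma(\bar y)=(x_1(\bar y),\dots,x_d(\bar y),z_1(\bar y),\dots,z_c(\bar y))
\]
is defined and lies in $\Phi_m$, and $s(x_u(\bar y))=\{y_1,\dots,y_k\}$ for
every $u$. Then $E$ supports $W$, and $(t_{i_1},\dots,t_{i_k})\in W$. Take
$B_1,\dots,B_k$ from Lemma \ref{L:box}, and let
\[
T=\{\sigma(t_{\bar b}):\bar b\in B_1\times\dots\times B_k\}.
\]
This is a finite subset of $\Phi_m$, so it is in $\N$. As the $B_l$ are
pairwise disjoint, different tuples $\bar b$ have different ranges. The
corresponding elements $x_u(t_{\bar b})$ therefore lie in different fibers of
$s$. This gives (L1) and $|T|=n^k$. Each $z_v(t_{\bar b})$ takes at most
$n^{k-1}$ values, which gives (L2).

The last assertion follows from Theorem \ref{T:LPtoRIT} and Proposition
\ref{P:easy}.
\end{proof}

\begin{proposition}\label{P:DC}
$\DC$ is true in $\N(\Omega)$.
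\end{proposition}

\begin{proof}
Let $(X,\lhd)\in\N$ satisfy the hypothesis of $\DC$, and take $f$ as in Lemma
\ref{L:code}(1). In $V[G]$ choose a sequence $x_0\lhd x_1\lhd\cdots$ and a
support for each term. By Lemma \ref{L:basic}(4), $\omega_1$ is preserved, so
there is an enumerator $o$ whose level is above all these supports. By Lemma
\ref{L:code}, every $x_n$ belongs to
\[
X'=\{x\in X:x=f_\xi(t_o)\text{ for some }\xi\},
\]
and this set is well orderable in $\N$. Working in $\N$, delete from $X'$ the
elements with no $\lhd$-successor in $X'$, and repeat transfinitely until
nothing changes. No $x_n$ is ever deleted. What remains is a non-empty
well-orderable set in which every element has a successor, and it yields the
required sequence in $\N$.
\end{proof}

We turn to the principles that fail. Part (1) of the next lemma is in the
spirit of Mathias's argument \cite{Mathias}, and of the theorem of Kechris and
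Soki\'c \cite{KS} that the automorphism group of $M$ is not amenable.

\begin{lemma}\label{L:config}
Let $\Delta\subseteq A^2$ be in $\N$. Suppose that $\Delta$ contains
$(t_a,t_b)$ or $(t_b,t_a)$ whenever $a,b$ are distinct points of the same
level.
\begin{enumerate}
\item There are six points $a_l,b_l$ ($l<3$) of one level such that
$(t_{a_l},t_{b_l})\in\Delta$ for all $l$, and $b_l\prec a_{l'}$ for all
$l\ne l'$.
\item If $\omega_1\setminus\Omega$ is unbounded, then $\Delta$ contains a
directed cycle of length three.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ support a name $\dot\Delta$ for $\Delta$. Choose $\alpha$ with
$E\subseteq I_{<\alpha}$; for (2), also require $\alpha\notin\Omega$. Take
distinct incomparable $a,b\in I_\alpha$ and $p\in G$ such that
$E\cup\{a,b\}\subseteq D_p$ and $p\Vdash(\dot t_a,\dot t_b)\in\dot\Delta$. We
argue by density below $p$. Given $q\le p$, put $C=D_q\cap I_{<\alpha}$ and
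$q_0=q\restriction(C\cup\{a,b\})$. By Lemma \ref{L:basic}(3), $q_0$ forces
$(\dot t_a,\dot t_b)\in\dot\Delta$.

(1) Choose six points of $I_\alpha\setminus D_q$ whose only relations to each
other are $b_l\prec a_{l'}$ for $l\neq l'$. Let $g_l\in\fix(C)$ send $(a,b)$
to $(a_l,b_l)$. The domains of $q,g_0q_0,g_1q_0,g_2q_0$ pairwise intersect in
$C$, and these conditions pairwise agree. A common extension forces the
conclusion.

(2) Choose an antichain $\{c_0,c_1,c_2\}\subseteq I_\alpha\setminus D_q$, and
let $g_l\in\fix(C)$ send $(a,b)$ to $(c_l,c_{l+1})$, with indices modulo $3$.
The domains of two of the $g_lq_0$ now intersect in a set $C\cup\{c_j\}$. But
$c_j$ is not an enumerator, and it is the only point of its level in this set.
So the four conditions again pairwise agree, and a common extension forces a
cycle.
\end{proof}

\begin{theorem}\label{T:fail}
In $\N(\Omega)$:
\begin{enumerate}
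\item $\OEP$ is false.
\item There is no finitely additive probability measure on
$\mathscr P(\omega)$ which vanishes on finite sets. Hence $\HB$ is false.
\item Every ultrafilter is principal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{L:config}(1) to a linear order of $A$ extending $\prec$.
It yields the cycle $t_{a_0}<t_{b_0}<t_{a_1}<t_{b_1}<t_{a_0}$.

(2) Suppose that $\mu$ is such a measure. Each set $S_{ab}\cup S_{ba}$ is
cofinite, so Lemma \ref{L:config}(1) applies to
$\Delta=\{(t_a,t_b):\mu(S_{ab})\ge1/2\}$. For all large $m$, $R_m$ is good on
the six points obtained. Such an $R_m$ cannot contain two of the pairs
$(a_l,b_l)$, since it would then contain a cycle as in (1). So the three sets
$S_{a_lb_l}$ are pairwise almost disjoint, and each has measure at least
$1/2$. This is impossible. On the other hand, $\HB$ provides such a measure,
by way of a linear functional on $\ell^\infty$ dominated by $\limsup$.

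(3) The reduction to ordinals below is like the one in Blass \cite{Blass}, and
the case of ordinals is an argument of L\'evy--Solovay type \cite{LS}.

By (2) there is no free ultrafilter on $\omega$. Consequently every
ultrafilter $U$ of $\N$ is countably complete in $\N$. Indeed, if $Y_n\in U$
for all $n$ but $\bigcap_nY_n\notin U$, then $x\mapsto\min\{n:x\notin Y_n\}$
maps $U$ to a free ultrafilter on $\omega$.

Suppose first that $U$ is a free ultrafilter on an ordinal $\kappa$. Take
$p\in G$ forcing that $\dot U$ is a free, countably complete ultrafilter on
$\kappa$, where $D_p$ supports $\dot U$. Choose $\beta<\omega_1$ with
$D_p\subseteq I_{<\beta}$. The set $Q=\{q\le p:D_q\subseteq I_{<\beta}\}$ is
countable in $V$.

We claim that some $q\in Q$ decides ``$\check Y\in\dot U$'' for all
$Y\subseteq\kappa$ in $V$. Otherwise choose in $V$, for each $q\in Q$, a set
$Y_q$ for which $q$ does not decide this. By countable completeness there is
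$\zeta<\kappa$ such that
\[
\text{for all }q\in Q,\qquad Y_q\in U\iff\zeta\in Y_q.
\]
Some $r\le p$ forces this statement. By Lemma \ref{L:basic}(3), so does
$r'=r\restriction(D_r\cap I_{<\beta})$. But $r'\in Q$, and $r'$ now decides
whether $Y_{r'}\in U$. This contradiction proves the claim. For $q$ as in the
claim, $\{Y:q\Vdash\check Y\in\dot U\}$ is a free countably complete
ultrafilter in $V$. This is impossible, as $V$ has no measurable cardinal.

Now let $U$ be an ultrafilter on any $X\in\N$. Send $x\in X$ to the least
$\beta<\omega_1$ such that $x$ has a support contained in $I_{<\beta}$. By
Lemma \ref{L:code}(1), this map is in $\N$. The image of $U$ is principal, so
some fiber belongs to $U$. All elements of that fiber are supported by a
single enumerator, so the fiber is well orderable in $\N$ by Lemma
\ref{L:code}(1). Hence $U$ is principal.
\end{proof}

\subsection{The Models $\N_{\mathrm{all}}$ and $\N_{\mathrm{succ}}$}

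Let $\N_{\mathrm{all}}$ be $\N(\Omega)$ for $\Omega=\omega_1\setminus\{0\}$.
Let $\N_{\mathrm{succ}}$ be $\N(\Omega)$ for $\Omega$ the set of countable
successor ordinals.

\begin{theorem}\label{T:two}
\begin{enumerate}
\item $\KW$, and thus $\OP$, is true in $\N_{\mathrm{all}}$.
\item $\OP$ is false in $\N_{\mathrm{succ}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For an enumerator $i$ let $P_i=\{(\nu,\nu'):e(i,\nu)=e(i,\nu')\}$. By
density, different enumerators have different sets $P_i$, and the map
$t_i\mapsto P_i$ is in the model. Given $X$, use the notation of the proof of
Theorem \ref{T:LP}. Every point of a reduced set has positive level, and so is
an enumerator. Send $x\in X$ to $(\xi(x),P_{i_1},\dots,P_{i_k})$, where
$(i_1,\dots,i_k)=\bar\imath_{s(x)}$. This is an injection, in the model, of
$X$ into $\theta\times\mathscr P(\omega\times\omega)^{<\omega}$. The latter
set injects into the power set of an ordinal.

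(2) By Lemma \ref{L:config}(2), $A$ has no linear order.
\end{proof}

Theorem \ref{T:main} now follows from Theorems \ref{T:LP}, \ref{T:fail} and
\ref{T:two} together with Proposition \ref{P:DC}.

\section{Summary of the results}

In the diagram, a plain arrow is an implication in $\ZF$. A crossed arrow is
an implication which fails in the model of $\ZF$ written beside it.

\begin{center}
\begin{tikzpicture}
\node (B) at (0,3.2) {$\boxed{\BPI\leftrightarrow\RSL}$};
\node (R) at (0,1.6) {$\RIT$};
\node (H) at (0,0.2) {$\MHT$};
\node (F) at (-1.2,-1.2) {$\ACfin$};
\node (D) at (1.2,-1.2) {$\DIM$};
\node (L1) at (-4.2,0.2) {$\LP\wedge\DC$};
\node (L2) at (4.2,0.2) {$\LP\wedge\DC\wedge\KW$};
\node (O1) at (-4.2,3.2) {$\OP\vee\HB\vee\UF$};
\node (O2) at (4.2,3.2) {$\OEP\vee\HB\vee\UF$};
\draw[thick,->] (B) -- (R);
\draw[thick,->] (R) -- (H);
\draw[thick,->] (H) -- (F);
\draw[thick,->] (H) -- (D);
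\draw[thick,->] (B) -- (O1);
\draw[thick,->] (B) -- (O2);
\draw[thick,->] (L1) -- (R);
\draw[thick,->] (L2) -- (R);
\draw[thick,->] (L1) -- (O1) node[pos=0.4,sloped] {$/$}
  node[pos=0.6,left] {$\N_{\mathrm{succ}}$};
\draw[thick,->] (L2) -- (O2) node[pos=0.4,sloped] {$/$}
  node[pos=0.6,right] {$\N_{\mathrm{all}}$};
\end{tikzpicture}
\end{center}

\section{Questions and concluding remarks}

We have not decided the following.
\begin{enumerate}
\item Does $\MHT$ imply $\RIT$?
\item Does $\MHT$ follow from $\ACfin$, from $\OP$, or from $\DIM$?
\item Is Dilworth's decomposition theorem for partial orders of finite width
true in $\N(\Omega)$?
\end{enumerate}

\begin{remark}
\begin{enumerate}
\item Since $\DIM$ was stated for matroids, in $\N(\Omega)$ any two
transcendence bases of a field extension have the same cardinality.
\item $\RIT$ implies the matroid covering theorem: if $k\in\omega$ and
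$|B|\le k\rho(B)$ for all finite $B\subseteq Y$, then $Y$ is a union of $k$
independent sets. To see this, apply $\RIT$ to the sets $K_y=\{y\}\times k$ in
the direct sum of $k$ copies of $(Y,\rho)$. So this theorem, which includes
the criterion for covering an infinite graph by $k$ forests, does not imply
$\BPI$ either.
\item Lemma \ref{L:RSLOP} depends on every set lying in some $V_\theta$. This
fails when atoms are present, so Theorem \ref{T:RSL} does not conflict with
the independence result of \cite{Howard}.
\end{enumerate}
\end{remark}

\end{document}
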